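\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fac}[thm]{Fact}
\newtheorem{con}[thm]{Construction}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem{corolario}[teorema]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bb}{\mathfrak b}
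\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pr}{\mathfrak{pr}}
\newcommand{\xx}{\mathfrak x}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\tN}{\mathsf N}
\newcommand{\tL}{\mathsf L}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tP}{\mathsf P}
\newcommand{\tE}{\mathsf E}
\newcommand{\tM}{\mathsf M}
\newcommand{\tW}{\mathsf W}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{Cicho\'n's maximum with arbitrarily many closed null ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\sigma$-ideal $\cE$ generated by the closed null sets is the union of the $\sigma$-ideals $\cE_r$ generated by the closed sets that are null at a rate $r$. Yamazoe added $\non(\cE)$ and $\cov(\cE)$ to Cicho\'n's maximum in one order. We force every constellation of regular values with $\non(\cM)\le\cov(\cM)$ that ZFC allows for Cicho\'n's diagram with these two cardinals. This gives all nine such orders of the maximum. In each of them we can also give pairwise distinct values to $\non(\cE_r)$ and $\cov(\cE_r)$ for any prescribed number of rates $r$.
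\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ideal $\cE$ and its rates}
We write $\cM$ and $\cN$ for the meager and null ideals on $2^\omega$, and $\cE$ for the $\sigma$-ideal generated by the closed null sets. By Bartoszy\'nski and Shelah \cite{BS92}, $\cE$ has the same additivity and cofinality as $\cM$, and
\begin{equation}\label{eq:BS}
\begin{gathered}
\min\{\bb,\non(\cN)\}\le\non(\cE)\le\min\{\non(\cM),\non(\cN)\},\\
\max\{\cov(\cM),\cov(\cN)\}\le\cov(\cE)\le\max\{\dd,\cov(\cN)\}.
\end{gathered}
\end{equation}
For closed $C\subseteq2^\omega$, the numbers $m_k(C)\coloneqq2^{-k}|\{c\on k:c\in C\}|$ decrease to the measure $\mu(C)$. A \emph{rate} is a sequence $r$ of positive reals tending to $0$. Let $\cE_r$ be the $\sigma$-ideal generated by the closed sets with $m_k(C)=O(r(k))$. Countably many closed null sets have a common rate, so $\cE=\bigcup_r\cE_r$. Definition \ref{dfn:rates} gives explicit rates $r_x$ for $x\in2^\omega$. The ideals $\cE_x\coloneqq\cE_{r_x}$ satisfy
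\begin{equation}\label{eq:Ex}
\add(\cN)\le\non(\cE_x)\le\non(\cE),\qquad\cov(\cE)\le\cov(\cE_x)\le\cof(\cN).
\end{equation}
Related subideals of $\cE$ are studied in \cite{CMS24,CMR26}.

\subsection{Cicho\'n's maximum}
In a model of Cicho\'n's maximum, the entries of Cicho\'n's diagram other than $\add(\cM)$ and $\cof(\cM)$ are pairwise distinct. Two orders were obtained from large cardinals in \cite{GKS19,KST19}, and without them in \cite{GKMS22}. Yamazoe \cite[Theorem A]{Yam24} forced
\begin{multline*}
\aleph_1<\add(\cN)<\cov(\cN)<\bb<\non(\cE)<\non(\cM)\\
<\cov(\cM)<\cov(\cE)<\dd<\non(\cN)<\cof(\cN)<\cc,
\end{multline*}
and his Theorem B also includes the evasion number. Finitely many further values are added to Cicho\'n's maximum in \cite{CRS25,CGMY26}. Infinitely many cardinals of localization type are separated in \cite{GS93,OK14,BM14,GK21,CKM24}, in models where part of Cicho\'n's diagram collapses. We know of no published model of Cicho\'n's maximum that separates such an infinite family.

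\subsection{Main results}
If $\non(\cM)\le\cov(\cM)$, then Cicho\'n's diagram and \eqref{eq:BS} reduce to
\begin{equation}\label{eq:diagram}
\begin{gathered}
\add(\cN)\le\bb\le\non(\cE)\le\non(\cM)\le\cov(\cM)\le\cov(\cE)\le\dd\le\cof(\cN),\\
\add(\cN)\le\cov(\cN)\le\non(\cM),\qquad\cov(\cM)\le\non(\cN)\le\cof(\cN).
\end{gathered}
\end{equation}
There is no other constraint on regular values. In the next three statements, inequalities in the hypotheses refer to the assigned values.

\begin{teorema}\label{teo:A}
Assign uncountable regular cardinals to the ten entries of \eqref{eq:diagram} so that its inequalities hold. Let $\theta_\cc=\theta_\cc^{\aleph_0}$ be at least as large as all of them. Then a ccc poset forces these values and $\cc=\theta_\cc$.
\end{teorema}

For distinct values, $\cov(\cN)$ and $\non(\cN)$ have three possible positions each, so we obtain nine orders. The next theorem adds infinitely many values to each of them.

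\begin{teorema}\label{teo:B}
In the situation of Theorem \ref{teo:A}, let $I\subseteq2^\omega$. For $x\in I$, assign regular cardinals to $\non(\cE_x)$ and $\cov(\cE_x)$ so that \eqref{eq:Ex} holds. Assume that $\theta^{|I|}=\theta$ for the value $\theta$ of $\cof(\cN)$, and that either
\begin{enumerate}[(i)]
\item $\cov(\cN)\le\non(\cE)$ and $\cov(\cE)\le\non(\cN)$, or
\item $\non(\cE_x)\le\cov(\cN)$ and $\non(\cN)\le\cov(\cE_x)$ for all $x\in I$.
\end{enumerate}
Then a ccc poset forces all these values simultaneously.
\end{teorema}

Condition (i) holds in four of the nine orders, including Yamazoe's, and (ii) is automatic in a fifth. In these five orders, \eqref{eq:Ex} is the only constraint on the new values.

A \emph{predictor} is a set $A\in[\omega]^\omega$ with functions $\pi_n\colon\omega^n\to\omega$ for $n\in A$. It predicts $f$ if $f(n)=\pi_n(f\on n)$ for almost all $n\in A$. The evasion number $\ee$ is the least size of a subset of $\omega^\omega$ not predicted by a single predictor. Dually, $\pr$ is the least number of predictors needed to predict all of $\omega^\omega$. Replacing $=$ by $\le$ gives $\ee^*\ge\ee$ and $\pr^*\le\pr$. Restricting $f$ to $\prod_ng(n)$, for $g\in(\omega\setminus2)^\omega$, gives $\ee_g$ and $\pr_g$. Put $\ee_{ubd}\coloneqq\min_g\ee_g$ and $\pr_{ubd}\coloneqq\sup_g\pr_g$.

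\begin{teorema}\label{teo:C}
Assign values as in Theorem \ref{teo:A}, and regular values to $\ee$ and $\pr$, so that
\[
\cov(\cN)\le\bb\le\ee\le\non(\cE),\qquad\cov(\cE)\le\pr\le\dd\le\non(\cN).
\]
For $x\in I\subseteq2^\omega$, assign regular values satisfying \eqref{eq:Ex} and one of the following, which may depend on $x$:
\[
\non(\cE_x)\le\bb\text{ and }\dd\le\cov(\cE_x);\qquad\ee\le\non(\cE_x)\text{ and }\cov(\cE_x)\le\pr.
\]
Assume that $\theta^{|I|}=\theta$ for the values $\theta$ of $\pr$, $\dd$, $\non(\cN)$ and $\cof(\cN)$. Then a ccc poset forces all these values, together with $\ee^*=\ee$, $\pr^*=\pr$, $\ee_{ubd}=\non(\cE)$ and $\pr_{ubd}=\cov(\cE)$.
\end{teorema}

The case $I=\emptyset$ is \cite[Theorem B]{Yam24}.

\begin{corolario}\label{cor:D}
Assume GCH and let $\nu$ be any infinite cardinal. In some ccc extension there is $I\subseteq2^\omega$ of size $\nu$ such that, for all $x\in I$,
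\begin{multline*}
\aleph_1<\add(\cN)<\cov(\cN)<\bb<\ee<\non(\cE_x)<\non(\cE)<\non(\cM)\\
<\cov(\cM)<\cov(\cE)<\cov(\cE_x)<\pr<\dd<\non(\cN)<\cof(\cN)<\cc,
\end{multline*}
and the cardinals $\non(\cE_x)$ and $\cov(\cE_x)$, $x\in I$, are pairwise distinct.
\end{corolario}

These results do not classify all constellations of the diagram in \cite{Yam24}. We do not treat $\cov(\cM)<\non(\cM)$, and we separate neither $\ee$ from $\ee^*$ nor $\ee_{ubd}$ from $\non(\cE)$.

\subsection{Methods}
The construction in \cite{Yam24} separates the left side and then applies the submodel method of \cite{GKMS22}. That method takes finitely many steps and makes the right side mirror the left. We use a single finite support iteration instead. Each value to be forced is the cofinality of a linear order. Iterands carry colours from these orders, and each is generic only over earlier iterands of lower colours.

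Such non-transitive memory goes back to Shelah \cite{She00}, and the arrangement in several dimensions resembles the coherent systems of \cite{FFMM18}. We preserve witnesses by exploiting symmetries of the iteration, as is done for splitting families in \cite{GKMS21}.

The main difficulty concerns the ultrafilter limits (UF-limits) of \cite{GMS16}. A limit of conditions must belong to the memory of its iterand, and our memories are fixed in advance. Main Lemma \ref{lem:main} copies the relevant conditions to many places in an auxiliary iteration and takes limits for all copies at once. It then finds one copy whose limits lie in the correct memories. Random forcing takes part through a large measure algebra, whose unused coordinates choose the ultrafilter.

Several other ingredients are borrowed. Iterated limits for keeping $\ee^*$ small come from \cite{Yam25}. Pseudo-fusions and their use for $\non(\cE)$ come from \cite{Mej24,CMU24,Yam24}. Our parameters follow the pattern of \cite{GS93}, and the counting argument for them adapts the linkedness arguments of \cite{OK14,BM14}.

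\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the relational systems and the iterands. Section \ref{sec:iter} defines the iteration and proves that it is homogeneous. Section \ref{sec:limits} develops limits, and Section \ref{sec:sep} proves the main results. Section \ref{sec:que} discusses what remains open.

\section{Relational systems and iterands}\label{sec:prelim}

\begin{dfn}\label{dfn:rates}
Enumerate the pairs $(n,s)$ with $s\in2^n\cup\{*\}$ so that $n$ is non-decreasing. Let $i(n,s)\ge n$ be the index of $(n,s)$. Put $R_0\coloneqq2$ and recursively choose
\begin{equation}\label{eq:par}
w_i\coloneqq R_i^{\,i+1},\qquad \ell_i\text{ with }2^{\ell_i}\ge w_i^3(\ell_i+1)^i,\qquad R_{i+1}\coloneqq R_i\cdot2^{2^{\ell_i}}.
\end{equation}
Write $\ell_x(n),w_x(n)$ for the values at $i(n,x\on n)$, and $\ell_*(n),w_*(n)$ for those at $i(n,*)$. Put $r_x(k)\coloneqq w_x(n)2^{-\ell_x(n)}$ if $\ell_x(n)\le k<\ell_x(n+1)$, and $r_x(k)\coloneqq1$ if $k<\ell_x(0)$.
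\end{dfn}

Since $m_k(C)$ is non-increasing, a closed set $C$ has rate $r_x$ iff $|\{c\on\ell_x(n):c\in C\}|=O(w_x(n))$.

We use Bartoszy\'nski's characterization of $\add(\cN)$ and $\cof(\cN)$; see \cite[Section 2.3]{BJ95}. They are the unbounding and dominating numbers of the relation ``$f(n)\in\varphi(n)$ for almost all $n$'', where $f\in\omega^\omega$ and $\varphi(n)\in[\omega]^{\le n+1}$. As $w_x(n)\ge n+1$, this gives \eqref{eq:Ex}.

Fix $I\subseteq2^\omega$. The set $\cT$ of \emph{types} consists of $\tN,\tC,\tD,\tE,\tM$, all $\tL_x$ with $x\in I$, and possibly $\tP$. Table \ref{tab:small} attaches to each type $\tau$ two cardinals $\xx^\pm_\tau$, a space $Y_\tau$, and a family of closed subsets of $Y_\tau$, which we call \emph{small}.

\begin{table}[ht]
\caption{Cardinals and small sets.}\label{tab:small}
\small
\begin{tabular}{c|c|c|l}
$\tau$&$\xx^-_\tau,\ \xx^+_\tau$&$Y_\tau$&small closed sets\\\hline
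$\tN$&$\add(\cN),\cof(\cN)$&$\prod_n2^{\ell_*(n)}$&$\{c:\forall n\ge n_0\ c(n)\in\varphi(n)\}$, $|\varphi(n)|\le n+1$\\
$\tL_x$&$\non(\cE_x),\cov(\cE_x)$&$2^\omega$&of rate $r_x$\\
$\tC$&$\cov(\cN),\non(\cN)$&$\prod_n[2^{\ell_*(n)}]^{w_*(n)}$&$\{c:\forall n\ge n_0\ y(n)\notin c(n)\}$, $y\in\prod_n2^{\ell_*(n)}$\\
$\tD$&$\bb,\dd$&$\omega^\omega$&$\{c:\forall n\ge n_0\ c(n)\le y(n)\}$, $y\in\omega^\omega$\\
$\tP$&$\ee,\pr$&$\omega^\omega$&$\{c:\forall n\in A\setminus n_0\ c(n)\le\pi_n(c\on n)\}$, $(A,\pi)$ a predictor\\
$\tE$&$\non(\cE),\cov(\cE)$&$2^\omega$&null\\
$\tM$&$\non(\cM),\cov(\cM)$&$2^\omega$&nowhere dense
\end{tabular}
\end{table}

\begin{fac}\label{fac:small}
Let $\kappa$ be uncountable and regular, and let $c_\xi\in Y_\tau$ for $\xi<\kappa$. If each small set contains $c_\xi$ for only boundedly many $\xi$, then $\xx^-_\tau\le\kappa\le\xx^+_\tau$. For $\tau=\tP$ we even have $\ee^*\le\kappa\le\pr^*$.
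\end{fac}

\begin{proof}
For $\tau=\tC$, the sets $\{y:\exists^\infty n\ y(n)\in c_\xi(n)\}$ are null by \eqref{eq:par}, and each $y$ lies in all but boundedly many of them. In the other cases, the challenges met by one response lie in countably many small sets.
\end{proof}

\begin{dfn}\label{dfn:iterands}
For $\tau\ne\tC$, Table \ref{tab:iter} gives sets $X_n$, a space of \emph{promises}, and the meaning of ``$v\in X_n$ respects the promise $z$''. The symbol $*$ respects every promise. In the table $z^k(n)\coloneqq\min\{z(n),k\}$, and $Z_k$ is the compact set of all $z\in\prod_n\mathcal P(2^n)$ with $|z(n)|\le2^n\cdot2^{-n/2^k}$ for all $n$.

A \emph{stem} is an element of some $\prod_{n<m}X_n$. For $\tP$, its entries other than $*$ are instead finite partial functions, which an extension may enlarge.

A \emph{condition} is a pair $(t,F)$, where $t$ is a stem and $F$ is a finite list of promises. For $\tN$ and $\tL_x$ we require $|F|\le|t|$. Put $(t',F')\le(t,F)$ if $t'$ extends $t$, $F'$ contains all members of $F$, and $t'(n)$ respects them whenever $|t|\le n<|t'|$. Let $[t,F]$ be the closed set of all $\eta\in\prod_nX_n$ that extend $t$ and respect $F$ at every level $n\ge|t|$.

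A condition $s$ of type $\tC$ on an index set $\Lambda$ is an $F_\sigma$ subset of $2^\Lambda$ of positive measure, given by a code on countably many coordinates. The order is inclusion modulo null sets, and $[s]\coloneqq s$.
\end{dfn}

\begin{table}[ht]
\caption{The iterands.}\label{tab:iter}
\small
\begin{tabular}{c|l|c|l}
$\tau$&$X_n$&promises&$v\ne*$ respects $z$\\\hline
$\tN$&$[\omega]^{\le n+1}$&$\omega^\omega$&$z(n)\in v$\\
$\tL_x$&$[2^{\ell_x(n)}]^{\le w_x(n)}$&$2^\omega$&$z\on\ell_x(n)\in v$\\
$\tD$&$\omega$&$\omega^\omega$&$z(n)\le v$\\
$\tP$&$*$ and all $v\colon\omega^n\to\omega$&$\omega^\omega$&$v(z\on n)=z(n)$\\
$\tE$&$*$ and all $(k,\pi)$ with $\pi\colon(k+1)^n\to k+1$&$(\omega+1)^\omega$&$\pi(z^k\on n)=z^k(n)$\\
$\tM$&$\{*\}\cup2^n$&$\bigcup_kZ_k$&$v\notin z(n)$
\end{tabular}
\end{table}

Type $\tP$ is the prediction forcing of \cite{BS96}, type $\tE$ is a truncated version of it, and type $\tM$ is a variant of the forcing $\mathbb{LE}$ of \cite{Yam24}.

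\begin{fac}\label{fac:comp}
Finitely many conditions of one type $\tau\neq\tC$ have a common extension iff their closed sets have a common point. The extension can then be chosen without new promises. For $\tD,\tP,\tE,\tM$, finitely many conditions with the same stem have a common extension.
\end{fac}

\begin{proof}
Given a common point, take a long enough stem of it and list all the promises. For $\tP$, include in the stem the finitely many values that the promises require. The last assertion is immediate.
\end{proof}

\begin{dfn}\label{dfn:pieces}
A \emph{piece} of type $\tau\ne\tC$ consists of the conditions with a given stem $t$ and a given number $e$ of promises. For $\tM$ we also fix $k$ and require the promises to lie in $Z_k$. The \emph{loss} of such a piece is $e\sum_{n\ge|t|}2^{-n/2^{k+1}}$ for $\tM$, and $0$ for the other types.

A piece of type $\tC$ is given by a basic clopen set $O$ and a rational $\varepsilon\in(0,1]$. It consists of the conditions $s\subseteq O$ with $\mu(O\setminus s)\le\varepsilon\mu(O)/2$, and its loss is $\varepsilon$.
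\end{dfn}

Every condition has an extension in a piece of arbitrarily small loss. For $\tM$, append $*$'s to the stem. For $\tC$, use the Lebesgue density theorem.

\section{Iterations with coloured memory}\label{sec:iter}

\begin{ass}\label{ass}
$\preceq$ is a partial order on $\cT$ with the following properties.
\begin{enumerate}[({A}1)]
\item $\tN$ is least, $\tM$ is greatest, $\tD\preceq\tE$, and $\tL_x\preceq\tE$ for $x\in I$.
\item Let $\tau\in\{\tD,\tP,\tE\}\cap\cT$, and let $\rho\preceq\tau$ be $\tC$ or some $\tL_x$. Then $\rho\preceq\sigma$ for every $\sigma\not\preceq\tau$.
\item If $\tP\in\cT$, then $\tD\preceq\tP\preceq\tE$, and $\tP\preceq\sigma$ for every $\sigma\not\preceq\tD$.
\end{enumerate}
The set of \emph{dimensions} is $J\coloneqq\cT\times\{-,+\}$, and $J_\tau\coloneqq\{(\sigma,\pm):\tau\preceq\sigma\}$. We are given uncountable regular cardinals $\theta^\pm_\tau$ such that
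\[
\theta^-_\sigma\le\theta^-_\tau\le\theta^+_\tau\le\theta^+_\sigma\quad\text{for }\sigma\preceq\tau,\qquad(\theta^+_\tau)^{|J_\tau|}=\theta^+_\tau,
\]
and a cardinal $\theta_\cc=\theta_\cc^{\aleph_0}\ge\theta^+_\tN$. For $j=(\tau,\pm)$ write $\theta_j\coloneqq\theta^\pm_\tau$. Put $\gamma\coloneqq\theta^-_\tM$.
\end{ass}

For each $j=(\tau,\pm)$ we also use a \emph{Cohen type} $\tW_j\notin\cT$, with $J_{\tW_j}\coloneqq\{j\}$. Its conditions are the finite initial segments of members of $Y_\tau$. Its pieces are singletons and have loss $0$.

Recall that a linear order is an \emph{$\eta_1$-order} if, for all countable and possibly empty subsets $A<B$, some point lies strictly between them. There is one of size $2^{\aleph_0}$. If $L$ is an $\eta_1$-order and $\kappa$ is uncountable and regular, then so is the lexicographic product $\kappa\times L$, and its cofinality is $\kappa$.

\begin{dfn}
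A \emph{frame} consists of $\eta_1$-orders $L_j$ for $j\in J$ and an uncountable set $\Lambda$. A \emph{block} is a tuple $a=(\alpha,\tau,u,k)$. Here $\alpha<\gamma$ is its \emph{time}, $\tau$ is a type or a Cohen type, $u\in\prod_{j\in J_\tau}L_j$ lists its \emph{colours}, and $k\in\Lambda$ is its \emph{index}.

A block $a$ of type $\tC$ has the \emph{coordinates} $(a,l)$ for $l\in\Lambda$, called its \emph{bits}. Any other block is its own single coordinate.

A block $a$ \emph{sees} a block $b$, and the coordinates of $b$, if $b$ has an earlier time and a strictly smaller colour in every dimension where both are coloured.
\end{dfn}

\begin{con}\label{con}
Each frame determines a finite support iteration $\bP=\bP_\gamma$, which adds a generic $\eta_b$ for every coordinate $b$.

A \emph{term} is a ground model Borel function applied to a countable ground model list of these generics. The \emph{memory} of a block $a$ is the set of values of terms in coordinates seen by $a$. Let $\bQ_a$ consist of the conditions of the type of $a$ that are coded in its memory. For type $\tC$, the bits used by a condition are taken from a countable ground model set. The iterand at time $\alpha$ is the finite support product of the $\bQ_a$ over all blocks of time $\alpha$.
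\end{con}

Each $\bQ_a$ is Knaster. Indeed, for $\tau\neq\tC$ it is $\sigma$-linked, and for $\tC$ it is a subset of a measure algebra closed under positive intersections. Hence $\bP$ is ccc.

The generic filter on $\bQ_a$ determines a point $\eta_a$, and it consists exactly of those $s\in\bQ_a$ with $\eta_a\in[s]$. For $\tau\ne\tC$ this holds because, by Fact \ref{fac:comp}, such an $s$ is compatible with every member of the filter. For $\tC$ the same argument works, since closed conditions are dense and $\eta_a$ avoids every closed null set coded in the memory.

From now on, a \emph{condition} of $\bP$ is a finite function $p$ on blocks such that $p(a)$ is a term in coordinates seen by $a$, all of whose values are conditions of the type of $a$. These conditions are dense, and any such finite function is a condition. The statement $p\in\dot G$ is equivalent to
\[
\eta_a\in[p(a)]\quad\text{for all }a\in\dom(p),
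\]
which is a Borel statement about countably many generics. By the ccc, every name for a real is therefore forced to equal a term. The \emph{support} of $p$ is a countable set containing all coordinates mentioned in $p$ and a coordinate of each block in $\dom(p)$.

Call $p$ \emph{determined} if each $p(a)$ takes all its values in one piece. The \emph{loss} of $p$ is the sum of the losses of these pieces.

\begin{lem}\label{lem:det}
For each $\varepsilon>0$, the determined conditions of loss at most $\varepsilon$ are dense.
\end{lem}

\begin{proof}
We induct on the length of the iteration, for all $\varepsilon$ at once. Only successor steps need an argument. Extend the finitely many entries at the last time into pieces of total loss at most $\varepsilon/2$. Strengthen the earlier part to decide these pieces and terms for the entries. Redefine each term on the Borel set where it leaves its piece. Now apply the induction hypothesis with $\varepsilon/2$ to the earlier part.
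\end{proof}

\begin{dfn}
An \emph{isomorphism} is a bijection $\pi$ between countable sets of coordinates of two frames, possibly the same frame. It must preserve time, type, the relation of lying in the same block, and the comparison of colours in each dimension.
\end{dfn}

An isomorphism preserves seeing. It therefore acts, by renaming coordinates, on terms, conditions and Borel statements supported in its domain.

\begin{lem}[Transfer]\label{lem:transfer}
Let $\pi$ be an isomorphism and $\Phi$ a Borel statement about the generics in its domain. Then $\Phi$ is forced in the first frame iff $\pi\Phi$ is forced in the second.
\end{lem}

\begin{proof}
An isomorphism extends to any countable set of further coordinates, on either side. To add one coordinate, choose its colours separately in each dimension by the $\eta_1$-property. Then choose an unused index or bit, as needed.

We prove the lemma for $\bP_\alpha$ by induction on $\alpha\le\gamma$. The relation $q\le p$ in $\bP_\alpha$ says that $\dom(q)\supseteq\dom(p)$ and that $q\on\beta$ forces $q(a)\le p(a)$ for each $a\in\dom(p)$ of time $\beta$. The latter means that $\bP_\beta$ forces a certain Borel statement. By induction, isomorphisms preserve the order of $\bP_\alpha$.

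We now show by induction on $\Phi$ that $p\Vdash\Phi$ iff $\pi p\Vdash\pi\Phi$, for every $\pi$ defined on both supports. A basic statement has the form $r\in\dot G$, where $r$ has constant terms. It is forced by $p$ iff every $q\le p$ is compatible with $r$. A negation $\neg\Phi$ is forced by $p$ iff no $q\le p$ forces $\Phi$. Both criteria are preserved, because $\pi$ and $\pi^{-1}$ extend to the supports of the conditions involved. Countable conjunctions are immediate.
\end{proof}

\section{UF-limits and pseudo-fusions}\label{sec:limits}

\subsection{Limits in the iterands}
Let $U$ be a non-principal ultrafilter on $\omega$. We assign a condition $\lim_U\bar s$ to each sequence $\bar s=\langle s_i:i<\omega\rangle$ in a piece. We need the following property.
\begin{quote}
$(\star)_k$: If $\bar s^1,\dots,\bar s^k$ lie in one piece and $q$ extends all their limits, then $q,s^1_i,\dots,s^k_i$ have a common extension for $U$-many $i$.
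\end{quote}

\begin{lem}\label{lem:lim}
\begin{enumerate}
\item For the types $\tE,\tL_x,\tM$ there are limits that stay in the piece and satisfy $(\star)_k$ for all $k$.
\item Let $\Lambda_0\subseteq\Lambda_1\subseteq\Lambda$, where $\Lambda_0$ is infinite and $|\Lambda_1\setminus\Lambda_0|\ge|\Lambda_0|^{\aleph_0}$. The conclusion of (1) holds for sequences of type $\tC$ that use only bits in $\Lambda_0$. Their limits use only bits in $\Lambda_1$.
\item For type $\tP$ there are limits satisfying $(\star)_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The promises of a piece range over a compact space. Keep the stem $t$, and take the $U$-limit of each entry of the list of promises. Let $q=(t',F')$ extend the $k$ limits. Lengthening $t'$, we may assume that there is room for $k$ more lists.

The set of promises respected by a given $v\in X_n$ is clopen. So for $U$-many $i$, the stem $t'$ respects the promises of $s^1_i,\dots,s^k_i$ at all levels in $[|t|,|t'|)$. Add these promises to $F'$.

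(2) Let $\mathfrak B$ be the measure algebra of $2^{\Lambda_0}$. Let $\mathfrak A$ be its measure ultrapower, in which $[s_i]_i$ has measure $\lim_U\mu(s_i)$. It contains $\mathfrak B$ as a closed subalgebra and has size at most $|\Lambda_0|^{\aleph_0}$.

We use the relative form of Maharam's theorem \cite[\S333]{Fre}. It says that a probability algebra of size at most $\lambda\geq\aleph_0$, with a closed subalgebra $\mathfrak B$, has a measure-preserving embedding over $\mathfrak B$ into the product of $\mathfrak B$ with the measure algebra of $2^\lambda$. Fix such an embedding $\rho$ of $\mathfrak A$ into the measure algebra of $2^{\Lambda_1}$. Let $\lim_U\bar s$ be an $F_\sigma$ representative of $\rho([s_i]_i)$. As $\rho$ preserves measure and fixes $O$, the representative can be taken in the same piece.

Suppose that $q$ extends $k$ limits, and put $b_i\coloneqq s^1_i\cap\dots\cap s^k_i$. Let $q_0$ be the least element of $\mathfrak B$ above $q$. Then $q\le\rho([b_i\cap q_0]_i)$, so $b_i\cap q_0$ has positive measure for $U$-many $i$. For these $i$, the set $b_i\cap q$ has positive measure by the minimality of $q_0$.

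(3) Write $s_i=(t,\langle z_{i,c}:c<e\rangle)$, and let $z_c\in(\omega+1)^\omega$ be the $U$-limit of the $z_{i,c}$. Choose $N\ge|t|$ larger than each of the following numbers, when it exists:
\begin{itemize}
\item the first $n$ with $z_c(n)=\omega$, for $c<e$;
\item the $n$ such that $z_{i,c}$ and $z_{i,c'}$ first differ at $n$ for $U$-many $i$, for $c,c'<e$.
\end{itemize}
The limit has as stem $t$ followed by $*$'s up to length $N$. Its promises are those $z_c$ that lie in $\omega^\omega$.

Let $(t',F')$ extend the limit. For $U$-many $i$, the following holds at every $n\in[N,|t'|)$ with $t'(n)\ne*$. If $z_c\in\omega^\omega$, then $t'(n)$ already respects $z_{i,c}$. Otherwise $z_{i,c}\on n\notin\dom t'(n)$. Moreover, no two of the $z_{i,c}$ first differ at $n$. So each $t'(n)$ can be enlarged to respect all the $z_{i,c}$, and we can add these promises.
\end{proof}

\subsection{Limits in the iteration}
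Fix $\tau\in\cT$. Call a type $\sigma\in\cT$ \emph{active} if $\sigma\not\preceq\tau$. Call all other types, including the Cohen types, \emph{passive}. We use the same words for blocks.

Let $\Upsilon\subseteq\omega^{<\omega}$ be a well-founded tree in which every non-leaf $\upsilon$ has all $\upsilon\cat i$, $i<\omega$, as successors. Suppose that a condition $p_\ell$ is given for each leaf $\ell$. In the generic extension, call a leaf $\ell$ \emph{fertile} if $p_\ell\in G$. Call a non-leaf \emph{fertile} if infinitely many of its successors are fertile.

\begin{mainlem}\label{lem:main}
Let $\tau\in\{\tD,\tP,\tE\}\cap\cT$. If $\tP$ is an active type, assume that all successors of the root of $\Upsilon$ are leaves. Let the $p_\ell$ be determined, and let $\nabla$ be a finite set of blocks such that:
\begin{enumerate}[(a)]
\item $\nabla\subseteq\dom(p_\ell)$ for all $\ell$, the sets $\dom(p_\ell)\setminus\nabla$ are pairwise disjoint and consist of passive blocks, and only finitely many times occur in $\bigcup_\ell\dom(p_\ell)$;
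\item for passive $a\in\nabla$, the term $p_\ell(a)$ does not depend on $\ell$;
\item for active $a\in\nabla$, the piece of $p_\ell(a)$ does not depend on $\ell$.
\end{enumerate}
Then some condition forces that the root of $\Upsilon$ is fertile.
\end{mainlem}

\begin{proof}
Let $B$ be the union of the supports of the $p_\ell$. Fertility of the root is a Borel statement about the generics in $B$. By Lemma \ref{lem:transfer}, it suffices to prove the conclusion for one isomorphic copy of $B$ in some other frame. Let $\nabla'$ be the set of active blocks in $\nabla$.

\emph{Step 1: the copies.}
The \emph{pattern} of a dimension $j$ is the set of blocks of $\nabla'$ that are coloured in $j$, preordered by their $j$-colours. There are finitely many patterns. Let $K_1,\dots,K_n$ be the classes of dimensions that share a non-empty pattern. For $j\in K_h$, let $v_{j,1}<\dots<v_{j,m_h}$ be the $j$-colours occurring in $\nabla'$.

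Choose regular cardinals $\lambda_1<\dots<\lambda_n$ above $|J|+\aleph_0$. Put $L_j^+\coloneqq\lambda_h\times L_j$ for $j\in K_h$, and $L_j^+\coloneqq L_j$ for the other $j$. A \emph{parameter} is a family $\delta=\langle\delta_{h,i}:1\le h\le n,\ 1\le i\le m_h\rangle$ with
\[
0<\delta_{h,1}<\dots<\delta_{h,m_h}<\lambda_h.
\]
Put $\delta_{h,0}\coloneqq0$. For a block $b$, let $\delta|b$ be the restriction of $\delta$ to those $(h,i)$ for which $b$ has a colour $\ge v_{j,i}$ in some dimension $j\in K_h$.

Define $\pi_\delta$ on $B$ as follows. A colour $v$ in a dimension $j\in K_h$ becomes $(\delta_{h,i},v)$, where $i$ is the number of the $v_{j,i'}$ that are $\le v$. The index $k$ of a block $b$ becomes $(k,\delta|b)$. Times, types, the other colours and the labels of bits are unchanged.

Take $\Lambda^+\supseteq\Lambda$ containing the new indices, with $|\Lambda^+|^{\aleph_0}=|\Lambda^+|$, and at least as large as $\Lambda^+\setminus\Lambda$ requires below: we ask that $|\Lambda^+|>|\Lambda|$ and that $|\Lambda^+|$ bound the number of triples $(\alpha,\sigma,u)$ in the new frame. Let $\bP^+$ be the iteration of the frame $(\langle L^+_j\rangle_j,\Lambda^+)$. Each $\pi_\delta$ is an isomorphism into this frame.

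Call a block \emph{full} if it is coloured in all dimensions of $K_1\cup\dots\cup K_n$. The definitions give three facts.
\begin{enumerate}[(i)]
\item $\pi_\delta b=\pi_{\delta'}b'$ iff $b=b'$ and $\delta|b=\delta'|b$.
\item If $b$ is full and sees $b'$, then $\delta|b'$ is a restriction of $\delta|b$. So the image of a term for a full block $b$ is determined by $\pi_\delta b$.
\item Let $a\in\nabla'$ have the colours $v_{j,i}$ in the dimensions $j\in K_h$. If $a$ sees $b$, then $\delta|b$ does not involve $\delta_{h,i'}$ for $i'\ge i$. So the images of the terms $p_\ell(a)$ do not depend on these ordinals.
\end{enumerate}
A block is full whenever its type is below every active type. By (A1)--(A3), this covers the blocks of type $\tN$, the passive blocks of types $\tC$ and $\tL_x$, and the active blocks of type $\tP$.

\emph{Step 2: limits for all copies.}
For each non-leaf $\upsilon$, we build names for an increasing sequence of non-principal ultrafilters $U_\upsilon$ along $\bP^+$. Between the finitely many times in (a), we extend them arbitrarily. Let $\alpha$ be one of these times, and work in the $\bP^+_\alpha$-extension.

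For $a\in\nabla'$ of time $\alpha$ and each parameter $\delta$, define conditions $s^\delta_{a,\upsilon}$ by recursion on $\Upsilon$. At a leaf $\ell$, take the value of the term $\pi_\delta(p_\ell(a))$. At a non-leaf, put
\[
s^\delta_{a,\upsilon}\coloneqq\lim\nolimits_{U_\upsilon}\langle s^\delta_{a,\upsilon\cat i}:i<\omega\rangle,
\]
using a limit operation from Lemma \ref{lem:lim} that does not depend on $\delta$. The recursion makes sense because limits stay in the piece, except for type $\tP$, where only one limit is taken.

For type $\tC$, fix in advance increasing sets $\Lambda=\Lambda_0\subseteq\Lambda_1\subseteq\dots\subseteq\Lambda^+$, indexed by the ranks of nodes. Each $\Lambda_\beta$ with $\beta>0$ should contain $|\Lambda^+|$ new points. At a node of rank $\beta$, use the limit operation from $\bigcup_{\beta'<\beta}\Lambda_{\beta'}$ to $\Lambda_\beta$. Lemma \ref{lem:lim}(2) applies, since $\bP^+$ is ccc and has a dense subset of size $|\Lambda^+|$, and so preserves $|\Lambda^+|^{\aleph_0}=|\Lambda^+|$.

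In the ground model, choose a term for each $s^\delta_{a,\upsilon}$, in coordinates of times below $\alpha$. Make the choice depend only on $a$, $\upsilon$ and the family $\langle\pi_\delta(p_\ell(a))\rangle_\ell$, and keep the given terms at the leaves. Say that $\delta$ is \emph{good at $a$} if $\pi_\delta a$ sees all coordinates on which these terms depend. In that case every $s^\delta_{a,\upsilon}$ lies in $\bQ_{\pi_\delta a}$.

In the $\bP^+_{\alpha+1}$-extension, consider the sets
\begin{align*}
X(\delta,a,\upsilon)&\coloneqq\{i:\eta_{\pi_\delta a}\in[s^\delta_{a,\upsilon\cat i}]\},\\
Y(\delta,\upsilon)&\coloneqq\{i:\text{if $\upsilon\cat i$ is a leaf, then }\eta_{\pi_\delta b}\in[\pi_\delta(p_{\upsilon\cat i}(b))]\\
&\hspace{6em}\text{for all }b\in\dom(p_{\upsilon\cat i})\setminus\nabla\text{ of time }\alpha\}.
\end{align*}
We extend $U_\upsilon$ to an ultrafilter containing every $Y(\delta,\upsilon)$, and containing $X(\delta,a,\upsilon)$ whenever $\delta$ is good at $a$ and $\eta_{\pi_\delta a}\in[s^\delta_{a,\upsilon}]$.

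To see that this is possible, fix a set $A$ in the old $U_\upsilon$ and finitely many of the new sets. Let $q$ be a condition of the iterand at time $\alpha$ that forces these sets to be required. We may assume that $q(\pi_\delta a)\le s^\delta_{a,\upsilon}$ for each $X(\delta,a,\upsilon)$ among them. We find $i\in A$ and an extension of $q$ that puts $i$ into all of them.

By (i) and (c), the sequences attached to one block $\pi_\delta a$ lie in one piece. If $a$ has type $\tP$, there is only one such sequence, by (ii). So by Lemma \ref{lem:lim}, for $U_\upsilon$-many $i$ the conditions $q(\pi_\delta a)$ and the relevant $s^\delta_{a,\upsilon\cat i}$ have a common extension. This extension can be taken in $\bQ_{\pi_\delta a}$, by Fact \ref{fac:comp} or by intersecting.

Now consider the sets $Y(\delta,\upsilon)$. By (a) and (i), for all but finitely many $i$ the blocks $\pi_\delta b$ with $b\in\dom(p_{\upsilon\cat i})\setminus\nabla$ lie outside $\dom(q)$. They also differ from the images of the blocks in $\nabla$. Several parameters may attach conditions to the same block $\pi_\delta b$. If $b$ is full, these conditions coincide by (ii). Otherwise $b$ has type $\tD$, $\tP$, $\tE$ or a Cohen type. The conditions then have the same stem and hence a common extension. So $U_\upsilon$-many $i$ work, and we pick one in $A$.

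\emph{Step 3: a good copy.}
We choose the ordinals $\delta_{h,i}$ in the order $h=n,n-1,\dots,1$, and for fixed $h$ in the order $i=1,\dots,m_h$.

When choosing $\delta_{h,i}$, consider the blocks $a\in\nabla'$ that have the colours $v_{j,i}$ for $j\in K_h$. By (iii), the terms for their $s^\delta_{a,\upsilon}$ depend only on the ordinals already chosen and on the $\delta_{h',i'}$ with $h'<h$. There are fewer than $\lambda_h$ possibilities for the latter. Each term involves countably many coordinates, and $|K_h|<\lambda_h$. So in total these terms involve fewer than $\lambda_h$ colours in the dimensions of $K_h$. Choose $\delta_{h,i}>\delta_{h,i-1}$ above the first components of all these colours.

Every dimension in which a block of $\nabla'$ is coloured belongs to some $K_h$. Hence the resulting $\delta$ is good at every $a\in\nabla'$.

\emph{Step 4: conclusion.}
For this $\delta$, define a condition of $\bP^+$ with domain $\pi_\delta\nabla$. Its entry at $\pi_\delta a$ is $s^\delta_{a,\emptyset}$ for active $a$, and the common term $\pi_\delta(p_\ell(a))$ for passive $a$. Take a generic filter containing it.

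Call $\upsilon$ \emph{alive} if $\eta_{\pi_\delta a}\in[s^\delta_{a,\upsilon}]$ for all $a\in\nabla'$ and, in case $\upsilon$ is a leaf, $\pi_\delta p_\upsilon$ is in the filter. The root is alive. If a non-leaf $\upsilon$ is alive, then the final $U_\upsilon$ contains the finitely many sets $X(\delta,a,\upsilon)$ and $Y(\delta,\upsilon)$ from the various times. So infinitely many successors of $\upsilon$ are alive. By induction on rank, every alive node is fertile for the family $\langle\pi_\delta p_\ell\rangle_\ell$.
\end{proof}

\subsection{Finite families of conditions}
The next two lemmas handle finitely many conditions from one piece.

\begin{lem}\label{lem:fusion}
Fix a piece of type $\tM$ or $\tC$ with loss $\varepsilon$. There is a piece with the following property. To each non-empty finite family $\langle s_t:t\in S\rangle$ in the first piece one can assign, in a Borel way, a condition $s^*$ in the second such that every point of $[s^*]$ lies outside at most $\varepsilon|S|$ of the sets $[s_t]$.
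\end{lem}

\begin{proof}
For $\tC$, let $s^*$ be the set of points of $O$ that lie outside at most $\varepsilon|S|$ of the $s_t$. By Markov's inequality, $\mu(O\setminus s^*)\le\mu(O)/2$.

For $\tM$, let $z_{t,c}\in Z_k$, $c<e$, be the promises of $s_t$, and put $\varepsilon_n\coloneqq2^{-n/2^{k+1}}$. Keep the stem and use the promises
\[
z_c^*(n)\coloneqq\{v:v\in z_{t,c}(n)\text{ for more than }\varepsilon_n|S|\text{ many }t\}.
\]
Then $|z^*_c(n)|\le2^n\varepsilon_n^2/\varepsilon_n=2^n\varepsilon_n$, so $z_c^*\in Z_{k+1}$. For a point of $[s^*]$, each $c<e$ and each level $n$ beyond the stem exclude at most $\varepsilon_n|S|$ indices $t$. Summing gives the bound.
\end{proof}

\begin{lem}\label{lem:part}
Fix a piece, and let $\langle s_t:t\in S\rangle$ be a finite family in it. We can partition $S$ into classes, each with a common extension, as follows.
\begin{enumerate}
\item For the types $\tD,\tP,\tE,\tM$, one class suffices.
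\item For type $\tC$, if $|S|\le2^\ell$, then $\ell+1$ classes suffice.
\item For type $\tL_y$, $R_i$ classes suffice, provided that $|S|\le2^{2^{\ell_i}}$, that $i$ is not of the form $i(m,y\on m)$, and that $i$ is large enough in terms of the piece.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is Fact \ref{fac:comp}. For (2), all the sets have relative measure at least $1/2$ in $O$. So in any subfamily, at least half of the sets have an intersection of positive measure. Remove them and repeat.

For (3), extend the stem of each $s_t$ through all levels $m$ with $i(m,y\on m)<i$, keeping its $e$ promises. There are at most $R_i$ possible stems, and we partition $S$ accordingly. At every later level $m$ we have $w_y(m)\ge R_{i+1}\ge e|S|$, as soon as $R_i\ge e$. So the closed sets in one class have a common point.
\end{proof}

\section{Separation}\label{sec:sep}

Fix an $\eta_1$-order $H$ of size $2^{\aleph_0}$. From now on $\bP$ is the iteration of the frame with $L_j\coloneqq\theta_j\times H$ and $\Lambda\coloneqq\theta_\cc$.

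\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, the ccc poset $\bP$ forces $\xx^-_\tau=\theta^-_\tau$ and $\xx^+_\tau=\theta^+_\tau$ for all $\tau\in\cT$, and $\cc=\theta_\cc$. It also forces $\ee_{ubd}=\non(\cE)$ and $\pr_{ubd}=\cov(\cE)$. If $\tP\in\cT$, it forces $\ee^*=\ee$ and $\pr^*=\pr$.
\end{thm}

We prove the inequalities in the two directions separately.

\begin{lem}\label{lem:upper}
$\bP$ forces $\theta^-_\tau\le\xx^-_\tau$ and $\xx^+_\tau\le\theta^+_\tau$ for all $\tau\in\cT$. It also forces $\theta^-_\tE\le\ee_g$ and $\pr_g\le\theta^+_\tE$ for all $g\in(\omega\setminus2)^\omega$.
\end{lem}

\begin{proof}
The cardinals $\gamma$ and $\theta_j$, $j\in J_\tau$, are regular and lie in $[\theta^-_\tau,\theta^+_\tau]$. Their product has size at most $\theta^+_\tau$. So there is a family of at most $\theta^+_\tau$ blocks of type $\tau$ such that any set of fewer than $\theta^-_\tau$ coordinates is seen by one of them. By the ccc, any set of fewer than $\theta^-_\tau$ reals of the extension lies in the memory of one of these blocks. It remains to check that the generic of a block $a$ provides a response for everything in its memory.

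For type $\tC$, countably many bits of $a$ form a real that avoids all null sets coded in the memory. For the other types, $\eta_a$ respects each promise in the memory at almost all levels, by density. This settles $\tN$, $\tL_x$ and $\tD$.

For $\tP$, $\tE$ and $\tM$, any finitely many promises are respected at every large level by some value other than $*$. For $\tE$ this value $(k,\pi)$ can have $k$ as large as we like. So $\eta_a(n)\ne*$ for infinitely many $n$, and type $\tP$ yields a predictor.

For type $\tM$, use the promises $n\mapsto\{f(n)\}$ for $f\in\prod_n2^n$. They show that all such $f$ in the memory lie in the meager set $\{f:\forall^\infty n\ f(n)\ne\eta_a(n)\}$.

For type $\tE$, let $g$ be in the memory. By density, there are infinitely many $n$ such that $\eta_a(n)=(k,\pi)$ with $k\ge\max_{m\le n}g(m)$. These levels give a predictor for all members of $\prod_ng(n)$ in the memory. Finally, the subset of $2^\omega$ predicted by a predictor belongs to $\cE$. So $\ee_2\le\non(\cE)$ and $\cov(\cE)\le\pr_2$.
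\end{proof}

\begin{lem}\label{lem:lower}
Let $j=(\tau,\pm)$, and let $\dot C$ be a name for a small subset of $Y_\tau$. Suppose that $\zeta\in L_j$ is above all $j$-colours occurring in terms for $\dot C$ and its defining parameters. Let $c$ be the generic of a block of type $\tW_j$ and colour $\zeta$. Then $\Vdash c\notin\dot C$.
\end{lem}

\begin{proof}
Suppose that $p\Vdash c\in\dot C$. By Lemma \ref{lem:det}, we may assume that $p$ is determined and has loss at most $1/2$. Let $s$ be its entry at the block of $c$. We may also assume that $p$ decides the number $n_0$ in Table \ref{tab:small}, if there is one, and that $|s|\ge n_0$. For $\tau=\tL_x$, assume that $p$ forces $\dot C$ to have at most $Kw_x(n)$ initial segments of length $\ell_x(n)$ for all $n$, where $K$ is a fixed integer.

Call a block \emph{high} if it has a $j$-colour $\ge\zeta$. Let $\nabla$ be the set of blocks in $\dom(p)$ that are not high. Active blocks have no $j$-colour, so all high blocks are passive.

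Given a countable list of extensions $t$ of $s$, possibly with repetitions, we define a \emph{twin} $p_t$ for each item. First apply an isomorphism that fixes the coordinates that are not high and gives new indices to the high blocks. Use disjoint sets of new indices for different items. Then strengthen the image of the entry $s$ to $t$. The isomorphism fixes the terms for $\dot C$, so Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:twin}
p_t\Vdash\dot C\cap[t]\ne\emptyset.
\end{equation}
The twins satisfy (a)--(c) of Main Lemma \ref{lem:main}. For (b), note that a passive block in $\nabla$ either has a Cohen type, and so a constant term, or has a $j$-colour below $\zeta$ and sees no high block. We now distinguish cases.

\emph{Case $\tau=\tM$.}
All blocks are passive. Take infinitely many twins for every $t\supseteq s$. Choose $q\le p\on\nabla$ and $t\supseteq s$ such that $q\Vdash\dot C\cap[t]=\emptyset$. Some twin $p_t$ has no block of $\dom(q)$ outside $\nabla$. It is compatible with $q$, contrary to \eqref{eq:twin}.

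\emph{Case $\tau=\tD$.}
Apply Main Lemma \ref{lem:main} to the twins $p_{s\cat i}$, $i<\omega$. Some condition forces infinitely many of them into the generic filter. By \eqref{eq:twin}, the values at $|s|$ of members of $\dot C$ are then unbounded, a contradiction.

\emph{Case $\tau=\tP$.}
Let $\Upsilon$ have the leaves $\langle k\rangle\cat t$ with $k<\omega$ and $t\in\omega^k$. Attach a twin $p_{s\cat t}$ to each such leaf. Type $\tP$ is passive, so by Main Lemma \ref{lem:main} the root is fertile in some extension.

In that extension, let $(A,\pi)$ be the predictor defining $C$. Choose $n\in A$ with $n\ge|s|$, and a fertile node $\langle k\rangle$ with $|s|+k>n$. Follow fertile nodes to $\langle k\rangle\cat t$ with $|s\cat t|=n$. Next choose a fertile successor $\langle k\rangle\cat t\cat i$ with $i>\pi_n(s\cat t)$, and continue to a fertile leaf. Its twin contradicts \eqref{eq:twin}.

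\emph{Case $\tau=\tE$.}
The only active types are $\tM$ and possibly $\tC$. Take one twin for each $t\supseteq s$, and let $S_k\coloneqq\{t\in2^{|s|+k}:t\supseteq s\}$. Define a condition $q_k$ as follows.
\begin{itemize}
\item At a passive $a\in\nabla$, keep $p(a)$.
\item At an active $a\in\nabla$, apply Lemma \ref{lem:fusion} to $\langle p_t(a):t\in S_k\rangle$. The result is a term in coordinates seen by $a$.
\item Outside $\nabla$, include all entries of all $p_t$ with $t\in S_k$.
\end{itemize}
As $p$ has loss at most $1/2$, the condition $q_k$ forces $p_t\in\dot G$ for at least half of the $t\in S_k$. By \eqref{eq:twin}, it forces $m_{|s|+k}(\dot C)\ge2^{-|s|-1}$.

The $q_k$ satisfy the hypotheses of Main Lemma \ref{lem:main}. So some condition forces $q_k\in\dot G$ for infinitely many $k$. It then forces $\mu(\dot C)\ge2^{-|s|-1}$, a contradiction.

\emph{Cases $\tau=\tL_x$, $\tN$ and $\tC$.}
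Let $e$ be the number of active blocks in $\nabla$, and let $n\ge e$ be large. For $\tau=\tL_x$, put $i\coloneqq i(n,x\on n)$ and let $S$ be the set of extensions of $s$ of length $\ell_i$. For $\tN$ and $\tC$, put $i\coloneqq i(n,*)$, fix an extension $s'$ of $s$ of length $n$, and let $S$ be the set of one-step extensions of $s'$. Take one twin for each $t\in S$.

Type $\tN$ is never active. If a block of type $\tL_y$ is active, then $\tL_y\ne\tau$, so for large $n$ the index $i$ is not of the form $i(m,y\on m)$. Hence Lemma \ref{lem:part} applies to every active block of $\nabla$. It gives at most $R_i(\ell_i+1)$ classes. If $\tau=\tC$, then type $\tC$ is passive and $R_i$ classes suffice.

Go through the times of $\dom(p)$ in increasing order. Suppose that $q\in\bP_\alpha$ forces $p_t\on\alpha\in\dot G$ for all $t$ in some $S'\subseteq S$. Extend $q$ to decide the partitions given by Lemma \ref{lem:part} for the active blocks of time $\alpha$. For each of these blocks in turn, shrink $S'$ to one class. At each of them add a common extension for the remaining twins, which can be taken in the memory. Also add the other entries of time $\alpha$ of the remaining twins. In the end, one condition forces $p_t\in\dot G$ for all $t$ in a set $S^*\subseteq S$, obtained by $e$ successive choices of a class.

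For $\tau=\tL_x$ or $\tN$, always choose a largest class. By \eqref{eq:par},
\[
|S^*|\ge\frac{2^{\ell_i-|s|}}{R_i^e(\ell_i+1)^e}\ge2^{-|s|}w_i^2.
\]
For large $n$ this exceeds $Kw_i$ in the first case and $n+1$ in the second, contrary to \eqref{eq:twin}.

For $\tau=\tC$, say that $S'\subseteq S$ is \emph{$m$-large} if every subset of $2^{\ell_i}$ of size at most $m$ is contained in $t(n)$ for some $t\in S'$. If an $R_im$-large set is split into $R_i$ classes, then some class is $m$-large. Indeed, otherwise the union of one counterexample for each class would be a counterexample for the whole set. Since $S$ is $w_i$-large and $w_i\ge R_i^e$, we can make $S^*$ $1$-large. Then the function $y$ defining $C$ satisfies $y(n)\in t(n)$ for some $t\in S^*$, contrary to \eqref{eq:twin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j=(\tau,\pm)$. Choose an increasing cofinal sequence $\langle\zeta_\xi:\xi<\theta_j\rangle$ in $L_j$. Let $c_\xi$ be the generic of a block of type $\tW_j$ and colour $\zeta_\xi$. Terms have countable supports, so by Lemma \ref{lem:lower} each small set contains only boundedly many $c_\xi$.

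Fact \ref{fac:small}, applied to both signs, gives $\xx^-_\tau\le\theta^-_\tau$ and $\theta^+_\tau\le\xx^+_\tau$. It also gives $\ee^*\le\theta^-_\tP$ and $\theta^+_\tP\le\pr^*$ if $\tP\in\cT$. Lemma \ref{lem:upper} gives the reverse inequalities. The equations for $\ee_{ubd}$ and $\pr_{ubd}$ follow from that lemma, since $\ee_2\le\non(\cE)$ and $\cov(\cE)\le\pr_2$.

Each $L_j$ has size at most $\theta_\cc$. If $J_\tau$ is infinite, then $\prod_{j\in J_\tau}|L_j|\le(\theta^+_\tau)^{|J_\tau|}=\theta^+_\tau$. So there are $\theta_\cc$ coordinates, and hence $\theta_\cc^{\aleph_0}=\theta_\cc$ terms. As $\bP$ adds $\theta_\cc$ Cohen reals, it forces $\cc=\theta_\cc$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{teo:A}, \ref{teo:B} and \ref{teo:C}]
Let $\theta^\pm_\tau$ be the assigned values. In each case we specify $\preceq$ and apply Theorem \ref{thm:main}.

For Theorem \ref{teo:B}, omit $\tP$. Take the order generated by (A1) together with $\tC\preceq\tE$ in case (i), or with $\tL_x\preceq\tC$ for all $x\in I$ in case (ii). Then (A2) is vacuous for $\tau=\tD$. For $\tau=\tE$, the only types not below $\tE$ are $\tM$ and, in case (ii), $\tC$, so (A2) holds. Only $J_\tN$ can be infinite, so the arithmetic requirement is met. Theorem \ref{teo:A} is case (ii) with $I=\emptyset$.

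For Theorem \ref{teo:C}, start with the chain $\tN\prec\tC\prec\tD\prec\tP\prec\tE\prec\tM$. Add $\tN\prec\tL_x\prec\tD$ if $x$ satisfies the first alternative, and $\tP\prec\tL_x\prec\tE$ otherwise. Every type other than $\tD$ is below $\tD$ or above $\tP$, and $\tM$ is the only type not below $\tE$. This gives (A2) and (A3). Only $J_\tN,J_\tC,J_\tD,J_\tP$ can be infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Add $\nu$ Cohen reals. Then there is $I\subseteq2^\omega$ of size $\nu$, and $\theta^\nu=\theta$ for all regular $\theta>\nu$. Choose distinct regular values above $\nu^+$ in the stated order and apply Theorem \ref{teo:C}.
\end{proof}

\section{Questions and Discussion}\label{sec:que}

\begin{que}
Can the alternative between (i) and (ii) be removed from Theorem \ref{teo:B}?
\end{que}

It is used only to verify (A2). In Step 2 of Main Lemma \ref{lem:main}, that condition prevents different copies from placing too many promises on one block of type $\tL_x$.

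\begin{rem}
Condition (A3) lets us use only $(\star)_1$ for prediction forcing. This matters because no single name $\dot U\supseteq U$ for an ultrafilter serves all sequences from a piece of type $\tP$.

To see this, choose $h_n\in\omega^\omega$ recursively. Given $h_0,\dots,h_{n-1}$, consider for each $h\in\omega^\omega$ the statement
\[
\eta(n)\ne*\quad\text{and}\quad\eta(n)(h_0(i),\dots,h_{n-1}(i))=h(i)\text{ for $\dot U$-many }i.
\]
These statements are incompatible for functions $h$ that differ modulo $U$. By the ccc, one of them is forced to fail, and we let $h_n$ be such an $h$. Put $z_i(n)\coloneqq h_n(i)$. Then it is forced that $\{i:(\emptyset,\langle z_i\rangle)\in\dot G\}\notin\dot U$.

This conflicts with the UF-limits for unbounded prediction forcing as quoted in \cite[Section 3]{Yam24}. It does not affect the bounded forcings used there. Our proof of Theorem \ref{teo:C} does not use those limits, so it also proves \cite[Theorem B]{Yam24} independently of them.
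\end{rem}

\begin{que}
Can $\ee<\ee^*$ and $\ee_{ubd}<\non(\cE)$ be forced together with the constellation of Corollary \ref{cor:D}?
\end{que}

Both separations are asked for in \cite[Section 6]{Yam24}. In our models, one iterand raises both $\ee$ and $\ee^*$, and another raises both $\ee_{ubd}$ and $\non(\cE)$.

\begin{que}
Which constellations of Cicho\'n's diagram with $\non(\cE)$ and $\cov(\cE)$ are consistent with $\cov(\cM)<\non(\cM)$?
\end{que}

Our construction cannot reach these, because a finite support iteration adds Cohen reals at limit stages.

\end{document}
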